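\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{r1}{Result 1}
\newtheorem*{r2}{Result 2}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Acyl}{A^{\mathrm{cyl}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cyl}{Cyl}

\title{Cylindric partitions and an involution on binary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hall--Littlewood generalization of Borodin's formula for cylindric partitions, due to Corteel, Savelief and Vuleti\'c, is proved from first principles. Symmetric functions and the Yang--Baxter equation are replaced by one involution: cut a binary word into alternating pieces and complement the pieces of odd length. The product formulas for weighted skew plane partitions and for plane overpartitions follow.
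\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short elementary proof of the generalized MacMahon formula for cylindric partitions, due to Corteel, Savelief and Vuleti\'c \cite[Theorem 8]{CSV}. That formula is the culmination of \cite{CSV}. Its limiting cases include the formulas for weighted skew plane partitions and the generating function
\begin{equation}\label{over}
\prod_{n\ge1}\left(\frac{1+q^n}{1-q^n}\right)^n
\end{equation}
for plane overpartitions. We present two things.

\begin{r1}
An involution that exchanges the numbers of zeros and ones in weighted binary words, see Lemma \ref{words}.
\end{r1}

\begin{r2}
A self-contained derivation from it of the formula for cylindric partitions with any period, profile and parameter $t$, see Theorem \ref{main}.
\end{r2}

We first fix notation and state the formula.

For a partition $\lambda$, let $|\lambda|$ be the sum of its parts and $\lambda'_k$ the length of its $k$th column. The multiplicity of the part $k$ is $m_k(\lambda)=\lambda'_k-\lambda'_{k+1}$. We write $\mu\prec\lambda$ if $\lambda'_k-\mu'_k\in\{0,1\}$ for all $k$, or equivalently if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. Unions and intersections of partitions refer to their Ferrers diagrams.

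Let $A=(A_1,\dots,A_T)\in\{0,1\}^T$. A {\it cylindric partition} of period $T$ and profile $A$ is a sequence of partitions $\Pi=(\lambda^0,\dots,\lambda^T)$ such that $\lambda^0=\lambda^T$ and
$$
\lambda^{s-1}\prec\lambda^s\ \text{ if }A_s=0,\qquad
\lambda^{s-1}\succ\lambda^s\ \text{ if }A_s=1.
$$
These sequences form the set $\Cyl(T,A)$, and we put $|\Pi|=|\lambda^1|+\dots+|\lambda^T|$.

The {\it diagram} of $\Pi$ is drawn on a cylinder with diagonals indexed by $s\in\mathbb Z/T\mathbb Z$. The boxes of diagonal $s$ contain the positive parts of $\lambda^s$, largest at the top. When two consecutive diagonals carry partitions $\mu\prec\lambda$, in either order, box $r$ of $\mu$ shares a side with boxes $r$ and $r+1$ of $\lambda$, whenever these exist. Connectedness is always through shared sides.

A {\it connected component} is a maximal connected set of boxes with the same entry. The {\it level} of a box is the least $h\ge1$ such that moving $h$ places down its diagonal leads out of its connected component. A {\it border component} is a maximal connected set of boxes with the same entry and the same level. We call it a {\it ring} if it meets all $T$ diagonals. Set
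\begin{equation}\label{defA}
\Acyl_\Pi(t)=\prod_{C}\bigl(1-t^{\mathrm{level}(C)}\bigr),
\end{equation}
where $C$ runs over the border components that are not rings. This is the weight used in Section 6 of \cite{CSV}, as the remark in Section \ref{border} explains. Throughout,
$$
H(z)=\frac{1-tz}{1-z}=1+(1-t)(z+z^2+\cdots).
$$

\begin{theorem}\cite{CSV}\label{main}
For every $T\ge1$ and every $A\in\{0,1\}^T$,
$$
\sum_{\Pi\in\Cyl(T,A)}\Acyl_\Pi(t)\,q^{|\Pi|}
=\prod_{n\ge1}\Bigg(\frac1{1-q^{nT}}
\prod_{\substack{1\le i,j\le T\\ A_i=0,\ A_j=1}}
H\bigl(q^{(j-i)_{(T)}+(n-1)T}\bigr)\Bigg),
$$
where $d_{(T)}$ is the representative of $d$ modulo $T$ in $\{1,\dots,T\}$.
\end{theorem}

Cylindric partitions go back to Gessel and Krattenthaler \cite{GK}. The case $t=0$ of Theorem \ref{main} is Borodin's formula \cite{Bo}, proved bijectively by Langer \cite{L2}. The weight \eqref{defA} was introduced for plane partitions by Vuleti\'c \cite{V}.

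For general $t$, the proofs known to us rest on a commutation relation between adding and removing a horizontal strip (Proposition \ref{local} below), which is the one-variable skew Cauchy identity for Hall--Littlewood functions. The difficulty of the theorem lies in this relation. In \cite{CSV} it comes from the theory of Hall--Littlewood functions \cite[Chapter III]{Mac}, and in the extension \cite{L1} from that of Macdonald polynomials; see also \cite{Ko}. The most elementary route we know uses the $t$-boson lattice model \cite{Ts,WZ,Bo2}. There one introduces an $R$-matrix, verifies the Yang--Baxter equation, which is an identity between $4\times4$ matrices of operators, and lets the number of sites tend to infinity. Probabilistic bijections for the relation are constructed in \cite{BM,BP}.

Our proof needs no symmetric functions, no $R$-matrix and no transition probabilities. The two sides of the relation turn out to count the same binary words, one by their ones and the other by their zeros, and Lemma \ref{words} says that these counts agree.

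Several surrounding ideas are borrowed. The division into free and forced columns is that of Bender and Knuth \cite{BK}. The principle that a Bender--Knuth symmetry yields a Cauchy identity in a limit is developed by Schreier-Aigner and Valencia-Porras \cite{SV}. The passage from the commutation relation to the product is Borodin's argument \cite{Bo}, also used in \cite{CSV,L1}. Our contribution is the involution and the reduction to it, which we have not found in the literature.

Section \ref{border} writes the weight as a product over consecutive diagonals. Section \ref{binary} gives the involution, and Section \ref{peaks} deduces the commutation relation. Theorem \ref{main} and its special cases are obtained in Section \ref{cyl}. We close with some comments in Section \ref{end}.

\section{Border components}\label{border}

In this section we express \eqref{defA} through multiplicities. For integers $m,n$ and partitions $\alpha,\beta$, define
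$$
f(m,n)=\begin{cases}1-t^n,& n=m+1,\\ 1,&\text{otherwise},\end{cases}
\qquad
w(\alpha,\beta)=\prod_{k\ge1}f\bigl(m_k(\alpha),m_k(\beta)\bigr).
$$
For $\mu\prec\lambda$, the polynomials $w(\mu,\lambda)$ and $w(\lambda,\mu)$ are Macdonald's $\varphi_{\lambda/\mu}$ and $\psi_{\lambda/\mu}$. The next lemma is thus the factorization found in \cite{V,CSV}, which we prove directly.

\begin{lemma}\label{weight}
For $\Pi\in\Cyl(T,A)$ we have $\Acyl_\Pi(t)=\prod_{s=1}^T w(\lambda^{s-1},\lambda^s)$.
\end{lemma}

\begin{proof}
Two successive boxes of a diagonal have a common neighbor whose entry lies between theirs. So the boxes with entry $k$ on a diagonal $\lambda$ lie in one connected component. Their levels are therefore $1,\dots,m_k(\lambda)$, and the box of level $h$ is in position $\lambda'_k-h+1$. If $\mu\prec\lambda$ are consecutive diagonals and both have a box of entry $k$ and level $h$, these two boxes share a side, because $\lambda'_k-\mu'_k\in\{0,1\}$.

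Hence the border components of entry $k$ and level $h$ correspond to the maximal arcs of $\{s\in\mathbb Z/T\mathbb Z: m_k(\lambda^s)\ge h\}$. Each arc other than the whole circle has a unique first element $s$, characterized by $m_k(\lambda^{s-1})<h\le m_k(\lambda^s)$. Since $m_k$ changes by at most $1$ at each step, this says that $h=m_k(\lambda^s)=m_k(\lambda^{s-1})+1$. These are exactly the factors $1-t^h$ of $w(\lambda^{s-1},\lambda^s)$.
\end{proof}

{\bf Remark.} The verbal definition in the introduction of \cite{CSV} does not mention rings, but the weight in its Section 6 omits them. That weight is computed by cutting the cylinder open along diagonal $0$, keeping a copy of this diagonal at each end, and dividing by one factor for each border component meeting it. A ring gives one piece and any other such component gives two, so the result is \eqref{defA}.

The omission is necessary. For $A=(0,1)$, the coefficient of $q^2$ in the product of Theorem \ref{main} is $(1-t)+1$. The two cylindric partitions with $|\Pi|=2$ have $(\lambda^0,\lambda^1)=(\emptyset,(2))$ and $((1),(1))$, and the second is a ring.

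\section{An involution on binary words}\label{binary}

Let $\#_0(\eps)$ and $\#_1(\eps)$ be the numbers of zeros and ones in a word $\eps\in\{0,1\}^n$. Attach a parameter $u_j$ to the gap between letters $j$ and $j+1$, and put
$$
\omega(\eps)=\prod_{j:\ \eps_j\eps_{j+1}=01}(1-u_j)\prod_{j:\ \eps_j\eps_{j+1}=10}(1-tu_j).
$$

\begin{lemma}\label{words}
For all $t,u_1,\dots,u_{n-1}$,
$$
\sum_{\eps\in\{0,1\}^n}\omega(\eps)z^{\#_1(\eps)}=\sum_{\eps\in\{0,1\}^n}\omega(\eps)z^{\#_0(\eps)}.
$$
\end{lemma}

\begin{proof}
Expand the products. A term is a word in which some of the gaps between unequal letters are marked. A mark in gap $j$ has weight $-u_j$ on $01$ and $-tu_j$ on $10$. Cut the word at every unmarked gap, so that each piece alternates. Now {\it complement every piece of odd length}, keeping the marks in place. This is an involution on marked words.

An alternating piece of odd length contains $01$ as often as $10$, so the weight is preserved. An alternating piece of even length contains as many zeros as ones, so $\#_0$ and $\#_1$ of the whole word are exchanged.
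\end{proof}

For example, with bars at the unmarked gaps, $010|0|10$ is paired with $101|1|10$. Both have weight $-t^2u_1u_2u_5$. The first has two ones and the second has two zeros.

\section{Peaks and valleys}\label{peaks}

In this section we prove the commutation relation. Fix partitions $\alpha$ and $\beta$, and consider the sums over the peaks and over the valleys between them:
\begin{align*}
F^+(z)&=\sum_{\lambda:\ \alpha\prec\lambda\succ\beta}w(\alpha,\lambda)w(\lambda,\beta)\,z^{|\lambda|-|\alpha\cup\beta|},\\
F^-(z)&=\sum_{\mu:\ \alpha\succ\mu\prec\beta}w(\alpha,\mu)w(\mu,\beta)\,z^{|\alpha\cap\beta|-|\mu|}.
\end{align*}

\begin{proposition}\label{local}
We have $F^+(z)=H(z)F^-(z)$.
\end{proposition}

\begin{proof}
We may assume $|\alpha'_k-\beta'_k|\le1$ for all $k$, since otherwise both sums are empty. Put $h_k=\max(\alpha'_k,\beta'_k)$, and call column $k$ {\it free} if $\alpha'_k=\beta'_k$. The peaks and the valleys are the partitions of the form
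$$
\lambda'_k=h_k+\eps_k\qquad\text{and}\qquad\mu'_k=h_k+\eps_k-1,
$$
respectively, where $\eps_k\in\{0,1\}$ if $k$ is free and $\eps_k=0$ otherwise. The shift by $1$ does not affect differences of columns, so one formula gives the weights of both.

Let $L=\max(\alpha_1,\beta_1)$, fix $M\ge1$, and put $N=L+M$. We view $(\eps_1,\dots,\eps_N)$ as a binary word by reading only its free positions. For any such word, set $c_k=h_k+\eps_k$, $n_k=c_k-c_{k+1}$ and
$$
W(\eps)=\prod_{k=1}^{N-1}f\bigl(m_k(\alpha),n_k\bigr)\,f\bigl(n_k,m_k(\beta)\bigr).
$$
With $d=h_k-h_{k+1}\ge0$, the $k$th factor is as follows.
\begin{itemize}
\item If $k$ and $k+1$ are both free, then $m_k(\alpha)=m_k(\beta)=d$ and $n_k=d+\eps_k-\eps_{k+1}$. The factor is $1-t^d$ on $01$, is $1-t^{d+1}$ on $10$, and is $1$ otherwise.
\item If only $k$ is free, then $\{m_k(\alpha),m_k(\beta)\}=\{d,d+1\}$. If only $k+1$ is free, this set is $\{d-1,d\}$. In both cases it contains $n_k$, so the factor is $f(m_k(\alpha),m_k(\beta))$, independently of $\eps$.
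\item If neither is free, then $n_k=d$, and the factor is again independent of $\eps$.
\end{itemize}
So $W(\eps)$ is a constant multiple of $\omega(\eps)$, with parameter $t^d$ in a gap between adjacent free columns and parameter $0$ in every other gap. Lemma \ref{words} gives
\begin{equation}\label{sym}
\sum_\eps W(\eps)z^{\#_1(\eps)}=\sum_\eps W(\eps)z^{\#_0(\eps)}.
\end{equation}
The list also shows that $n_k<0$ only in the first case, on $01$ with $d=0$, and then $W(\eps)=0$. We may therefore restrict \eqref{sym} to words for which $c$ is nonincreasing. The last $M$ columns are free and have $h_k=0$, so such a word ends in $1^i0^{M-i}$ for some $0\le i\le M$. We now read \eqref{sym} modulo $z^M$.

{\it The left side.} The words with $i<M$ correspond to the peaks with $\lambda_1<N$, through $\lambda'_k=c_k$. For them $W(\eps)=w(\alpha,\lambda)w(\lambda,\beta)$ and $\#_1(\eps)=|\lambda|-|\alpha\cup\beta|$. All other words and peaks contribute multiples of $z^M$. So the left side is congruent to $F^+(z)$.

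{\it The right side.} The words with $i=M$ correspond to all the valleys, through $\mu'_k=c_k-1$. For them $W(\eps)=w(\alpha,\mu)w(\mu,\beta)$ and $\#_0(\eps)=|\alpha\cap\beta|-|\mu|$, so they sum to $F^-(z)$. Each word with $0<i<M$ arises from a unique word with $i=M$ by changing the last $M-i$ ones into zeros. This creates one pattern $10$, with $d=0$, and so multiplies the term by $(1-t)z^{M-i}$. The words with $i=0$ contribute multiples of $z^M$. So the right side is congruent to
$$
\bigl(1+(1-t)(z+\dots+z^{M-1})\bigr)F^-(z)\equiv H(z)F^-(z).
$$
As $M$ is arbitrary, the proposition follows.
\end{proof}

\section{Cylindric partitions and plane overpartitions}\label{cyl}

\subsection{The generating function}

We finish the proof by going around the cylinder, as in \cite{Bo}. Define matrices $U(x)$ and $D(x)$, with rows and columns indexed by partitions, by
$$
U(x)_{\mu\lambda}=w(\mu,\lambda)\,x^{|\lambda|-|\mu|},\qquad
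D(x)_{\lambda\mu}=w(\lambda,\mu)\,x^{|\lambda|-|\mu|}\qquad\text{for }\mu\prec\lambda,
$$
with all other entries zero. Let $P$ be the diagonal matrix with entries $p^{|\lambda|}$. All products and traces below are formal power series, because each monomial comes from finitely many sequences of partitions. We have
\begin{equation}\label{comm}
U(x)D(y)=H(xy)\,D(y)U(x),\qquad U(x)P=P\,U(px).
\end{equation}
The second relation is immediate. The $(\alpha,\beta)$ entry of the first is Proposition \ref{local} at $z=xy$, multiplied by $x^{|\beta\setminus\alpha|}y^{|\alpha\setminus\beta|}$.

\begin{proof}[Proof of Theorem \ref{main}]
Below, $i$ always ranges over the indices with $A_i=0$, and $j$ over those with $A_j=1$. Put $X_i=U(x_i)$ and $X_j=D(x_j)$. By Lemma \ref{weight},
\begin{equation}\label{trace}
Z:=\tr(PX_1\cdots X_T)=\sum_{\Pi\in\Cyl(T,A)}\Acyl_\Pi(t)\,p^{|\lambda^0|}\prod_{s=1}^Tx_s^{\left||\lambda^s|-|\lambda^{s-1}|\right|}.
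\end{equation}
Let $\mathbf D=\prod_jD(x_j)$ and $\mathbf U_n=\prod_iU(p^nx_i)$, with factors in increasing order of the index, and let $Z_n=\tr(P\mathbf D\mathbf U_n)$. Moving every $U$ to the right by \eqref{comm} gives $Z=Z_0\prod_{i<j}H(x_ix_j)$. For $n\ge1$, cyclicity of the trace and \eqref{comm} give
$$
Z_{n-1}=\tr(\mathbf U_{n-1}P\mathbf D)=\tr(P\mathbf U_n\mathbf D)=Z_n\prod_{i,j}H(p^nx_ix_j).
$$
Modulo $p^n$ the matrix $\mathbf U_n$ is the identity, and $\mathbf D$ is triangular with ones on the diagonal. So $Z_n$ tends to $\tr(P\mathbf D)=\sum_\lambda p^{|\lambda|}$, and
\begin{equation}\label{refined}
Z=\prod_{i<j}H(x_ix_j)\ \prod_{n\ge1}\Bigg(\frac1{1-p^n}\prod_{i,j}H(p^nx_ix_j)\Bigg).
\end{equation}

Now set $p=q^T$, $x_i=q^{-i}$ and $x_j=q^j$. In \eqref{trace} the exponent of $q$ becomes
$$
T|\lambda^0|-\sum_{s=1}^Ts\bigl(|\lambda^s|-|\lambda^{s-1}|\bigr)=|\Pi|.
$$
In \eqref{refined}, the pair $(i,j)$ contributes the factors $H(q^{j-i+nT})$, with $n\ge0$ if $i<j$ and $n\ge1$ if $i>j$. These exponents are the numbers $(j-i)_{(T)}+(n-1)T$ for $n\ge1$. They are all positive, and there are finitely many $\Pi$ with a given $|\Pi|$. So each power of $q$ receives finitely many terms on either side, and the substitution is legitimate.
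\end{proof}

\subsection{Skew plane partitions and plane overpartitions}

A {\it skew plane partition} of profile $A$ is an element of $\Cyl(T,A)$ with $\lambda^0=\emptyset$. Its diagram is planar and has no rings, so \eqref{defA} is the product $A_\Pi(t)$ over all its border components. Setting $p=0$ in \eqref{trace} and \eqref{refined} before substituting for the $x_s$ gives \cite[Theorem 7]{CSV}.

\begin{corollary}\label{skew}
The skew plane partitions of profile $A$ satisfy
$$
\sum_\Pi A_\Pi(t)\,q^{|\Pi|}=\prod_{\substack{i<j\\ A_i=0,\ A_j=1}}\frac{1-tq^{j-i}}{1-q^{j-i}}.
$$
\end{corollary}

For the profile consisting of $r$ zeros followed by $c$ ones, the sum is over plane partitions with at most $r$ rows and $c$ columns. We recover Vuleti\'c's product $\prod_{a=1}^r\prod_{b=1}^cH(q^{a+b-1})$, see \cite{V} and \cite[Theorem 2]{CSV}.

A {\it plane overpartition} is a plane partition with some entries overlined, subject to two rules. An entry equal to its right neighbor is not overlined, and an entry equal to its upper neighbor is overlined. If a component contains a $2\times2$ square, the rules conflict at the lower left box of that square. Otherwise every component is a ribbon, and the rules decide all its boxes except the upper right one. So $\Pi$ has no valid overlining if some box has level $2$, and otherwise has two choices for each component. In both cases the number of overlinings is $A_\Pi(-1)$.

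Thus $t=-1$ gives the generating function for plane overpartitions in an $r\times c$ box \cite[Theorem 1]{CSV}, and letting $r,c\to\infty$ gives \eqref{over}. For a general profile, a half turn identifies skew plane partitions with reverse plane partitions of the shape bordered by $A$, whose hook lengths are the differences $j-i$ in Corollary \ref{skew}. The same count of overlinings then gives the hook formula for reverse plane overpartitions \cite[Theorem 5]{CSV}.

\section{Concluding remarks}\label{end}

The last section of \cite{CSV} asks for a combinatorial understanding of these formulas for general $t$. In the proof above, the parameter $t$ is handled by the fact that an alternating word of odd length contains $01$ and $10$ equally often. The factor $H(z)$ is the generating function for a final run of zeros. The involution acts on signed objects, and we do not claim a sign-free bijection for Theorem \ref{main}.

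Formula \eqref{refined} also records the size of each diagonal, and so contains the trace refinement of Theorem \ref{main} mentioned in \cite{CSV} and proved in \cite{L1}. The formulas of \cite{CSV} for a fixed shape and for bounded parts (Theorems 3, 4 and 6 there) are separate results, which we have not treated.

\end{document}
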